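\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\trans}[4]{#1 \xrightarrow{#2/#3} #4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}

\title{On Small Extensions of\\Automaton Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A semigroup is a small extension of a subsemigroup if it has only finitely many additional elements. Cain asked in 2009 whether every small extension of an automaton semigroup is an automaton semigroup. We show that the answer is negative. First, we prove that a graded semigroup is not generated by any automaton, complete or partial, if its elements of minimal degree lie in an ideal with boundedly many elements of each degree. Then, we use this to give a commutative counterexample which arises by adding a single element, and to show that it is undecidable whether such an extension is an automaton semigroup. Finally, we prove two positive results. A finitely generated cancellative commutative semigroup is an automaton semigroup unless it has rank one and no identity, so there is no counterexample of this kind. Moreover, every small extension of an automaton semigroup embeds into an automaton semigroup.
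\end{abstract}

\section{Introduction}

Finite automata can generate very complicated groups and semigroups. The best known example is Grigorchuk's infinite torsion group of intermediate growth (see \cite{nekrashevych} for background). The complexity also shows in algorithmic questions: Gillibert proved that the finiteness problem for automaton semigroups is undecidable \cite{gillibertFiniteness} and that there is an automaton group with an undecidable order problem \cite{gillibertOrder}.

It is therefore natural to ask which abstract semigroups are generated by automata and which constructions preserve this property. Cain \cite{cain} began the systematic study of this question, and Brough and Cain \cite{bc1,bc2} continued it. One of the most basic constructions is to add finitely many elements. A semigroup $T$ is a \emph{small extension} of a subsemigroup $S$, and $S$ is \emph{large} in $T$, if $T \setminus S$ is finite. Many finiteness conditions pass in both directions between $S$ and $T$, among them finite generation, residual finiteness and automaticity (see the survey \cite{cainMaltcev}).

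Being an automaton semigroup does not pass to large subsemigroups, since the free monoid of rank one is an automaton semigroup and the free semigroup of rank one is not \cite[Propositions~4.3 and~4.4]{cain}. Whether it passes to small extensions is \cite[Open problem~5.4]{cain}. The question was posed again in \cite[Open Problem~9]{bc1} and is the subject of \cite[Section~7]{bc2}. There, Brough and Cain prove closure in special cases, for example if the new elements form an ideal with a right zero \cite[Proposition~11]{bc2}. They also conjecture that certain strong semilattices with a finite lower semigroup are counterexamples. These candidates become automaton semigroups once a zero is adjoined, so they could only answer the question for complete automata.

The main difficulty is that there are few ways to show that a semigroup is \emph{not} generated by an automaton. Cain's argument for the free semigroup of rank one was extended to its subsemigroups by Brough and Cain \cite[Theorem~15]{bc2}. D'Angeli, Rodaro and Wächter extended it further to semidirect products with these subsemigroups and to partial automata \cite[Theorem~19]{drw}. However, these results exclude a semigroup together with all of its large subsemigroups, so they cannot provide a counterexample.

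In this paper, we settle Cain's problem for complete and for partial automata. After the preliminaries, we prove an obstruction which restricts the size of only one ideal (Theorem~\ref{thm:thin}). It depends on where the elements of minimal degree lie, and this can change when a single element is added. We apply it to the commutative semigroup
\[
  W = \langle a, e, u \mid ae = ea,\; au = ua = eu = ue = u^2 \rangle .
\]
While $W \setminus \{ a, e, u \}$ is generated by a complete automaton, its one-element extension $W \setminus \{ a, e \}$ is not generated by any automaton, even after adjoining a zero (Corollary~\ref{cor:main}). The same construction shows that no algorithm can decide which one-element extensions are automaton semigroups (Corollary~\ref{cor:undecidable}).

Afterwards, we show two limits of this phenomenon. We determine all cancellative commutative automaton semigroups (Theorem~\ref{thm:classification}), which extends Cain's results on free commutative semigroups and monoids \cite[Section~4]{cain} and shows that a commutative counterexample cannot be cancellative. Finally, we prove that small extensions of automaton semigroups are always \emph{subsemigroups} of automaton semigroups (Theorem~\ref{thm:embedding}).

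\section{Automaton Semigroups}

\paragraph*{Semigroups.}
We write $S^0$ and $S^1$ for the semigroup $S$ with a new zero and a new identity, respectively. For $n \geq 2$, the products of at least $n$ elements of $S$ form an ideal, which we denote by $S^{(n)}$; we also set $S^{(1)} = S$. An element has \emph{torsion} if it generates a finite subsemigroup.

\paragraph*{Automata.}
An \emph{automaton} $\mathcal{T} = (Q, \Sigma, \delta)$ consists of a finite set $Q$ of states, a finite non-empty alphabet $\Sigma$ and a set $\delta$ of transitions $\trans{p}{x}{y}{q}$ with $p, q \in Q$ and $x, y \in \Sigma$. We require that there is at most one transition for every starting state $p$ and input letter $x$. If there is always exactly one, the automaton is \emph{complete}.

A state $p$ defines a partial function $w \mapsto p \circ w$ on $\Sigma^*$, which maps $w$ to the output along the path that starts in $p$ and has input $w$. These functions generate a semigroup $\mathscr{S}(\mathcal{T})$ under composition, where the rightmost factor acts first. A semigroup isomorphic to $\mathscr{S}(\mathcal{T})$ is a \emph{partial automaton semigroup}, and it is a \emph{complete automaton semigroup} if $\mathcal{T}$ is complete. Thus, the first class contains the second. The term automaton semigroup in \cite{cain,bc1,bc2} refers to the second class.

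\paragraph*{Sections.}
Let $s$ be a length-preserving partial function on $\Sigma^*$ whose domain is non-empty and closed under prefixes, and which maps prefixes of a word to prefixes of its image. The \emph{section} $s \cdot w$ of $s$ at $w \in \dom s$ is the partial function given by
\[
  s \circ wv = (s \circ w) \, \bigl( (s \cdot w) \circ v \bigr) .
\]
For $w \in \dom st$, we have the product rule
\begin{equation}\label{eq:product}
  (st) \cdot w = \bigl( s \cdot (t \circ w) \bigr) \, (t \cdot w) .
\end{equation}
The sections of a state are states. Hence, every section of a product of $r$ states is again a product of $r$ states.

We call $s$ \emph{finite-state} if it has finitely many sections. Conversely to the above, a finite set $R$ of such functions which is closed under sections is the state set of an automaton with the transitions $\trans{s}{x}{s \circ x}{s \cdot x}$. This automaton generates the same semigroup as $R$, and it is complete if the functions are total. We note two consequences.

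\begin{lemma}\label{lem:counting}
  For every alphabet $\Sigma$ and every $K$, only finitely many functions on $\Sigma^*$ have at most $K$ sections.
\end{lemma}
\begin{proof}
  Each of them is a state of an automaton over $\Sigma$ with at most $K$ states. Up to renaming states, there are finitely many such automata.
\end{proof}

\begin{lemma}\label{lem:powers}
  If $S$ is a complete automaton semigroup, then so is $S^{(n)}$ for every $n \geq 1$.
\end{lemma}
\begin{proof}
  The products of at least $n$ and at most $2n - 1$ states form a finite set which is closed under sections and generates $S^{(n)}$.
\end{proof}

\begin{example}\label{ex:adding}
  The \emph{adding machine} has the states $a$ and $e$, the alphabet $\{ 0, 1 \}$ and the transitions
  \[
    \trans{a}{1}{0}{a}, \qquad \trans{a}{0}{1}{e}, \qquad \trans{e}{0}{0}{e}, \qquad \trans{e}{1}{1}{e} .
  \]
  The state $e$ acts as the identity and $a$ increments a binary counter. Therefore, the generated semigroup is the free monoid on $a$.
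\end{example}

\section{Thin Ideals and Non-Automaton Semigroups}

\begin{definition}
  A \emph{degree function} on a semigroup $T$ is a homomorphism $\deg$ from $T$ to the additive semigroup $\{ 1, 2, \dots \} \cup \{ \infty \}$ such that some element has finite degree and only finitely many elements have degree $\infty$. A two-sided ideal $I$ of $T$ is \emph{thin} if there is a constant $C$ such that $I$ contains at most $C$ elements of each finite degree.
\end{definition}

The next proof uses two ideas from the work on the free semigroup of rank one \cite{cain,bc2}, in the form given to them in \cite[Lemma~17 and Theorem~18]{drw}. An equation between powers of an element of minimal degree and of a state of maximal degree controls the degrees of sections, and a bound on the number of sections contradicts Lemma~\ref{lem:counting}. In our setting, such an equation need not exist, and $T$ may have unboundedly many elements of one degree. We overcome this by using an equation which holds only up to a bounded factor. It is still strong enough to force all relevant sections into the thin ideal.

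\begin{theorem}\label{thm:thin}
  Let $T$ be a semigroup with a degree function. If some thin ideal of $T$ contains all elements of minimal degree, then neither $T$ nor $T^0$ is a partial automaton semigroup.
\end{theorem}
\begin{proof}
  The hypothesis passes to $T^0$ if we give the zero the degree $\infty$ and add it to the ideal. Thus, it suffices to consider $T$. Let $I$ be the thin ideal, let $C$ be its constant and suppose that $T = \mathscr{S}(\mathcal{T})$ for an automaton $\mathcal{T}$. Fix an element $u$ of minimal degree $d$, so that $u \in I$. Since $u$ is a product of states, some state has finite degree. Let $q$ be a state whose degree $L$ is maximal among the finite degrees of states.

  The $C + 1$ products
  \[
    q^{id} \, u^{1 + (C - i)L} \qquad (0 \leq i \leq C)
  \]
  lie in $I$ and have the same degree $CdL + d$. Hence, two of them coincide, say those with the indices $i < j$. For $v = q^{id} u^{1 + (C - j)L}$, $m = (j - i)d$ and $n = (j - i)L$, this means $v u^n = q^m v$. We also have $mL = nd$. By induction, we obtain two descriptions of the elements
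  \[
    s_k = v u^{kn} = q^{km} v \qquad (k \geq 1) .
  \]
  These elements are pairwise distinct because their degrees $\deg v + knd$ are.

  Write $v$ as a product of $r$ states and let $k \geq rL$. Consider a section $s$ of $s_k$ which has finite degree. By the second description of $s_k$, it is a product of $km + r$ states. All of them have finite degree, which yields
  \begin{equation}\label{eq:upper}
    \deg s \leq (km + r) L = knd + rL .
  \end{equation}
  By the first description and \eqref{eq:product}, $s$ is also a product of $kn + 1$ elements of $T$. Each factor has degree at least $d$, so $\deg s > knd$. If no factor had degree exactly $d$, we would get
  \[
    \deg s \geq (kn + 1)(d + 1) > knd + kn \geq knd + rL ,
  \]
  contrary to \eqref{eq:upper}. Thus, one of the factors lies in $I$, and so does $s$.

  We have shown that every section of $s_k$ either has degree $\infty$ or is an element of $I$ with one of the $rL$ degrees $knd + 1, \dots, knd + rL$. Consequently, every $s_k$ with $k \geq rL$ has at most $CrL + |\deg^{-1}(\infty)|$ sections. This bound does not depend on $k$, which contradicts Lemma~\ref{lem:counting}.
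\end{proof}

\begin{remark}
  The special case $I = T$ covers \cite[Theorem~15]{bc2} and the finitely generated semigroups in \cite[Theorems~18 and~19]{drw}. In that case, the hypothesis is inherited by all large subsemigroups. For a proper ideal $I$, it can be lost by removing one element, which is what we exploit next.
\end{remark}

\section{Small Extensions of Automaton Semigroups}

We can now turn to Cain's question \cite[Open problem~5.4]{cain}.

\begin{problem}\label{prob:cain}
  Is every small extension of a complete automaton semigroup a complete automaton semigroup?
\end{problem}

Our counterexamples come from a general construction. Let $\mathcal{A} = (Q, \Sigma, \delta)$ be a complete automaton and let $a \in Q$. Write $P = \mathscr{S}(\mathcal{A})$ and let $A$ be the subsemigroup of $P$ generated by $a$. We define $W(\mathcal{A}, a)$ as the subsemigroup of $P^0 \times A$ generated by
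\[
  (q, a) \text{ for } q \in Q \qquad \text{and} \qquad u = (0, a) .
\]
The elements with first component $0$ are exactly the powers of $u$, and they form an ideal.

To generate this semigroup by an automaton, we use one new letter to recognize the first component $0$ and another one to read the second component. Let $\mathcal{B}$ be the complete automaton with state set $Q \sqcup \{ u \}$ and alphabet $\Sigma \sqcup \{ \bot, \# \}$ whose transitions are those of $\mathcal{A}$ together with
\[
  \trans{u}{x}{\bot}{u}, \qquad \trans{p}{\bot}{\bot}{u}, \qquad \trans{p}{\#}{\#}{a}
\]
for all $x \in \Sigma$ and $p \in Q \sqcup \{ u \}$. If $A$ is finite, we also consider a variant $\mathcal{B}'$. In it, the letter $\#$ is replaced by the elements of $A^1$ (as new letters), and the transitions on $\#$ are replaced by
\[
  \trans{p}{y}{ay}{u} \qquad \text{for all } y \in A^1 \text{ and } p \in Q \sqcup \{ u \} .
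\]

\begin{lemma}\label{lem:W}
  The map $\pi$ with $\pi(q) = (q, a)$ for $q \in Q$ and $\pi(u) = (0, a)$ induces an isomorphism $\mathscr{S}(\mathcal{B}) \to W(\mathcal{A}, a)$. If $A$ is finite, the same holds for $\mathcal{B}'$.
\end{lemma}
\begin{proof}
  Extend $\pi$ multiplicatively to non-empty state sequences. By \eqref{eq:product}, a state sequence $\bm{p}$ of length $k$ behaves as follows on a single letter.
  \begin{enumerate}
    \item On $x \in \Sigma$, it behaves as in $\mathcal{A}$ if it does not contain $u$. Otherwise, it outputs $\bot$ and turns into a sequence of length $k$ which contains $u$.
    \item On $\bot$, it outputs $\bot$ and turns into $u^k$.
    \item On $\#$, it outputs $\#$ and turns into $a^k$. In $\mathcal{B}'$, it outputs $a^k y$ on $y \in A^1$ and turns into $u^k$.
  \end{enumerate}
  Let $\bm{p}$ and $\bm{p}'$ have the lengths $k$ and $k'$. The equation $\pi(\bm{p}) = \pi(\bm{p}')$ says that $a^k = a^{k'}$ holds in $P$ and that either both sequences contain $u$ or both are sequences over $Q$ which are equal in $P$. If it holds, the list shows that the two sequences have the same output on every letter and that the resulting sequences again have the same image under $\pi$. By induction on the length of the input, $\bm{p}$ and $\bm{p}'$ define the same function.

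  Conversely, suppose that they define the same function. By the first item, either both contain $u$ or neither does. In the latter case, restricting to $\Sigma^*$ shows that they are equal in $P$. Finally, we get $a^k = a^{k'}$ in $P$ by restricting to $\# \Sigma^*$ or, for $\mathcal{B}'$, by reading the identity of $A^1$. Hence, we have $\pi(\bm{p}) = \pi(\bm{p}')$.
\end{proof}

The idea is now to delete the products of length one and to put back only $u$. The state $a$, which $u$ uses as a section in $\mathcal{B}$, is then missing. Theorem~\ref{thm:thin} shows that no other automaton can make up for this.

\begin{theorem}\label{thm:extension}
  Let $W = W(\mathcal{A}, a)$ and $n \geq 1$. Then, $S = W^{(n + 1)}$ is a complete automaton semigroup and $T = S \cup \{ u^n \}$ is a small extension of $S$.
  \begin{enumerate}
    \item If $a$ has no torsion in $\mathscr{S}(\mathcal{A})$, then neither $T$ nor $T^0$ is a partial automaton semigroup.
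    \item If $a$ has torsion in $\mathscr{S}(\mathcal{A})$, then $T$ is a complete automaton semigroup.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The claim about $S$ follows from Lemmas~\ref{lem:W} and~\ref{lem:powers}. The set $T$ is a subsemigroup of $W$ because $S$ is an ideal which contains $u^{2n}$.

  If $a$ has no torsion, then $\deg (s, a^k) = k$ defines a degree function on $W$, and $S$ consists of the elements of degree at least $n + 1$. Thus, $u^n$ is the only element of minimal degree in $T$. It belongs to the ideal $\{ u^k \mid k \geq n \}$ of $T$, which has at most one element of each degree. Therefore, Theorem~\ref{thm:thin} applies.

  If $a$ has torsion, we may identify $W$ with $\mathscr{S}(\mathcal{B}')$. In $\mathcal{B}'$, all transitions starting in $u$ end in $u$, so $u^n$ is its own only section. Together with the products of at least $n + 1$ and at most $2n + 1$ states, it forms a finite set which is closed under sections and generates $T$.
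\end{proof}

Let $\mathcal{A}$ be the adding machine from Example~\ref{ex:adding}. The elements $(a, a)$ and $(e, a)$ generate a free commutative semigroup of rank two, and every product of $k$ generators involving $u$ equals $u^k$. Hence, $W(\mathcal{A}, a)$ is the semigroup $W$ from the introduction. Since $a$ has no torsion, we obtain a negative answer to Open Problem~\ref{prob:cain}, and also to its analogue for partial automata.

\begin{corollary}\label{cor:main}
  Let $W = \langle a, e, u \mid ae = ea,\; au = ua = eu = ue = u^2 \rangle$. The commutative semigroup $W \setminus \{ a, e, u \}$ is a complete automaton semigroup, but its one-element extension $W \setminus \{ a, e \}$ is not a partial automaton semigroup, even after adjoining a zero.

  More generally, the terms of the chain of large subsemigroups
  \[
    W \supset W^{(2)} \cup \{ u \} \supset W^{(2)} \supset W^{(3)} \cup \{ u^2 \} \supset W^{(3)} \supset \cdots
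  \]
  alternate between being complete automaton semigroups and not being partial automaton semigroups.
\end{corollary}

For any complete automaton $\mathcal{B}$ and any state $u$, the semigroup $\mathscr{S}(\mathcal{B})^{(2)} \cup \{ u \}$ extends a complete automaton semigroup by at most one element. Even for these extensions, there is no effective criterion.

\begin{corollary}\label{cor:undecidable}
  It is undecidable, given a complete automaton $\mathcal{B}$ and a state $u$, whether $\mathscr{S}(\mathcal{B})^{(2)} \cup \{ u \}$ is a complete automaton semigroup. The same holds for being a partial automaton semigroup.
\end{corollary}
\begin{proof}
  Gillibert \cite{gillibertOrder} constructed a group, generated by a complete invertible automaton, in which it is undecidable whether a given product of states and their inverses has finite order. From such a product, we can compute a complete automaton $\mathcal{A}$ which has it as a state $a$; its states are all sequences of the same length over the original states and their inverses. From $\mathcal{A}$ and $a$, we can compute the automaton $\mathcal{B}$ above. By Theorem~\ref{thm:extension} with $n = 1$, both questions have a positive answer for $\mathcal{B}$ and $u$ exactly if $a$ has finite order.
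\end{proof}

Our obstruction requires positive degrees, so it says nothing about semigroups with an identity. We leave the following variant open.

\begin{problem}
  Is there a monoid which is not a partial automaton semigroup but has a large submonoid which is one?
\end{problem}

\section{Cancellative Commutative Semigroups}

The semigroups in Corollary~\ref{cor:main} are not cancellative. In this section, we show that this cannot be avoided among commutative semigroups.

\paragraph*{Rank and Positive Homomorphisms.}
We write a finitely generated cancellative commutative semigroup $T$ additively and regard it as a subsemigroup of its group of differences $G$. It has an identity if and only if $0 \in T$. Its \emph{rank} is the dimension of $G \otimes \Q$.

We will use Gordan's theorem of the alternative in the following form. If $X \subseteq G$ is finite and no non-empty sum of elements of $X$ (with repetitions allowed) has finite order, then some homomorphism $G \to \Z$ is positive on $X$. If $0 \notin T$, this applies to every finite generating set of $T$.

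\paragraph*{The Classification.}
To construct automata, we use floor functions, just as the adding machine computes its carry by rounding $x/2$. This follows the familiar construction of self-similar actions of abelian groups from virtual endomorphisms \cite{nekrashevych}, here with several orbits on the alphabet as in \cite{dss}. The additional task is to keep all sections inside $T$.

\begin{theorem}\label{thm:classification}
  Let $T$ be a finitely generated cancellative commutative semigroup. If $T$ has rank one and no identity, then it is not a partial automaton semigroup. In all other cases, it is a complete automaton semigroup.
\end{theorem}
\begin{proof}
  Let $X$ be a finite generating set of $T$ and let $r$ be the rank. If $r = 1$ and $0 \notin T$, then a homomorphism $G \to \Z$ which is positive on $X$ has a finite kernel. It is therefore a degree function for which $T$ itself is a thin ideal, and Theorem~\ref{thm:thin} applies. If $r = 0$, then $T$ is finite and thus a complete automaton semigroup \cite[Proposition~4.6]{cain}.

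  In the remaining cases, we first choose elements $p, q \in T$, a homomorphism $\ell \in \Hom(G, \Q)$ and a basis $m_1, \dots, m_r$ of $\Hom(G, \Q)$.

  \emph{Case 1: $0 \notin T$ and $r \geq 2$.} The rational polyhedron of all homomorphisms which are at least $1$ on $X$ is non-empty by Gordan's theorem. It contains no line because $X$ spans $G \otimes \Q$. Let $\ell$ be one of its vertices. Then, $\ell$ takes the value $1$ on $r$ linearly independent elements of $X$, and we let $p$ and $q$ be two of them. The set of homomorphisms mapping $X$ into $[0, \frac12]$ contains small positive multiples of $\ell$ in its interior, so we can choose the basis from this set.

  \emph{Case 2: $0 \in T$, and some $q \in X$ of infinite order satisfies $-q \in T$.} We let $p = 0$ and $\ell = 0$, and we choose a basis whose elements map $X$ into $[-\frac12, \frac12]$.

  \emph{Case 3: $0 \in T$ and $r \geq 1$, but there is no $q$ as in Case 2.} We let $p = 0$ and $\ell = 0$, and we let $q \in X$ be any element of infinite order. A non-empty sum of generators of infinite order cannot have finite order, since its summands would then have inverses in $T$. By Gordan's theorem, some homomorphism is positive on all these generators, and every homomorphism to $\Q$ vanishes on the other ones. As in Case 1, we can thus choose a basis whose elements map $X$ into $[0, \frac12]$.

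  In every case, $q - p$ has infinite order and we have
  \begin{equation}\label{eq:small}
    |m_i(q - p)| \leq \tfrac12 \qquad \text{for } 1 \leq i \leq r .
  \end{equation}

  Next, we define an action of $G$. Put $m_0 = 0$ and choose a torsion-free subgroup $\Lambda$ of finite index in $G$ on which $\ell$ and all $m_i$ take integer values. For $0 \leq i \leq r$ and $g, x \in G$, let
  \[
    F_i(x) = \lfloor \ell(x) \rfloor \, p + \lfloor m_i(x) \rfloor \, (q - p)
    \qquad \text{and} \qquad
    c_i(g, x) = F_i(x + g) - F_i(x) .
  \]
  For fixed $g$, the value $c_i(g, x)$ depends only on the coset $x + \Lambda$. Over the alphabet $\Sigma = \{ 0, \dots, r \} \times G / \Lambda$, we can therefore define recursively
  \[
    g \circ \bigl( (i, x + \Lambda) \, w \bigr) = (i, x + g + \Lambda) \, \bigl( c_i(g, x) \circ w \bigr) .
  \]
  We have $c_i(0, x) = 0$ and $c_i(g + h, x) = c_i(g, x + h) + c_i(h, x)$. By induction on the length of words, this is an action of $G$ on $\Sigma^*$ by total functions. The sections of $g$ at single letters are the elements $c_i(g, x)$.

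  This action is faithful. Let $K$ be its kernel and let $z \in K$. Since $z$ fixes all letters, it lies in $\Lambda$. Its sections
  \[
    c_i(z, x) = \ell(z) \, p + m_i(z) \, (q - p)
  \]
  act trivially as well. Subtracting the one for $i = 0$, we obtain
  \begin{equation}\label{eq:kernel}
    m_i(z) \in \Z \quad \text{and} \quad m_i(z) \, (q - p) \in K \qquad \text{for all } z \in K \text{ and } 1 \leq i \leq r .
  \end{equation}
  Suppose that there is some $z \in K \setminus \{ 0 \}$. It has infinite order because $\Lambda$ is torsion-free, so some $m_i(z)$ is non-zero. By \eqref{eq:kernel}, the integers $k$ with $k(q - p) \in K$ then form a subgroup $k_0 \Z$ with $k_0 > 0$. Applying \eqref{eq:kernel} to $k_0 (q - p)$ shows $k_0 \, m_i(q - p) \in k_0 \Z$ for all $i$. By \eqref{eq:small}, all $m_i(q - p)$ must vanish. This is impossible because $q - p$ has infinite order.

  It remains to find a finite set $R$ with $X \subseteq R \subseteq T$ which is closed under sections. Write
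  \[
    c_i(g, x) = \alpha \, p + \beta \, (q - p)
  \]
  with $\alpha = \lfloor \ell(x + g) \rfloor - \lfloor \ell(x) \rfloor$ and $\beta = \lfloor m_i(x + g) \rfloor - \lfloor m_i(x) \rfloor$.

  In Case 2, we take $R = X \cup \{ 0, -q \}$. For $g \in R$, we have $\beta \in \{ -1, 0, 1 \}$ and the section is $\beta q \in R$. In Case 3, we take $R = X \cup \{ 0 \}$ and get $\beta \in \{ 0, 1 \}$ in the same way.

  In Case 1, let $B = \lceil \max \ell(X) \rceil$. For $g \in X$, we have $1 \leq \alpha \leq B$ and $\beta \in \{ 0, 1 \}$. Hence, the section $(\alpha - \beta) p + \beta q$ is a sum of $\alpha$ elements from $\{ p, q \}$. For $g \in \{ p, q \}$, we have $\alpha = 1$. By \eqref{eq:product}, all sections of a sum of $j$ elements from $\{ p, q \}$ are therefore again such sums. We can thus let $R$ consist of $X$ and all these sums with $1 \leq j \leq B$.
\end{proof}

\begin{corollary}
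  A cancellative commutative small extension of a partial automaton semigroup is a complete automaton semigroup.
\end{corollary}
\begin{proof}
  Let $T$ be such an extension of $S$. It is finitely generated because $S$ is. If $T$ had rank one and no identity, the same would hold for $S$, which Theorem~\ref{thm:classification} excludes. So, the second part of that theorem applies to $T$.
\end{proof}

\section{Embeddings into Automaton Semigroups}

A generating automaton provides two things: a faithful action by finite-state functions, and the guarantee that all sections belong to the semigroup again. We finish by showing that a small extension can only destroy the second of them. This is a finite-state counterpart to the theorem of Ruškuc and Thomas that small extensions preserve residual finiteness \cite{ruskucThomas}.

The proof uses the standard construction of a coinduced action. This action lives on a regular language of words rather than on all words, so it naturally leads to a partial automaton. To return to complete automata, we use that $P^0$ is a complete automaton semigroup for every partial automaton semigroup $P$ \cite[Corollary~8]{drw}.

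\begin{theorem}\label{thm:embedding}
  Let $S$ be a finitely generated subsemigroup of a partial automaton semigroup. Then, every small extension $T$ of $S$ embeds into a complete automaton semigroup.
\end{theorem}
\begin{proof}
  By the result just quoted, we may assume that $S$ acts faithfully on some $\Sigma^*$ by total finite-state functions. Let $C = T^1 \setminus S$. This is a finite set which contains the new identity $1$, and we regard its elements as new letters.

  First, we enlarge the action of $S$ so that it can distinguish the elements of $T$. For $t \in T^1$ and $w \in \Sigma^*$, define a word $[t, w] \in C \Sigma^*$ of length $|w| + 1$ by
  \[
    [t, w] =
    \begin{cases}
      \text{the letter } t \text{ followed by } w & \text{if } t \in C, \\
      \text{the letter } 1 \text{ followed by } t \circ w & \text{if } t \in S.
    \end{cases}
  \]
  Every word in $C \Sigma^*$ is uniquely of the form $[c, w]$ with $c \in C$, and we let $s \ast [c, w] = [sc, w]$ for $s \in S$. For $t \in S$, we have $[t, w] = [1, t \circ w]$ and, thus, $s \ast [t, w] = [s, t \circ w] = [st, w]$. So, the equation $s \ast [t, w] = [st, w]$ holds for all $t \in T^1$, and $\ast$ is an action of $S$. Each $s$ acts by a finite-state function, since after the first letter $c$ it continues as the identity or as $sc$. Furthermore, for distinct $t, t' \in T$, there is some $w$ with $[t, w] \neq [t', w]$.

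  Now, let $E$ be the set of maps $y \colon T^1 \to C \Sigma^*$ whose values all have the same length and which satisfy
  \[
    y(st) = s \ast y(t) \qquad \text{for all } s \in S \text{ and } t \in T^1 .
  \]
  The semigroup $T$ acts on $E$ from the left by $(t \star y)(t') = y(t' t)$. This action is faithful: the maps $y_w \colon t' \mapsto [t', w]$ belong to $E$ and satisfy $(t \star y_w)(1) = [t, w]$.

  A map $y \in E$ is determined by its values on $C$ because $y(s) = s \ast y(1)$ for $s \in S$. Writing these values on parallel tracks, we encode $y$ as one word over the alphabet $(C \sqcup \Sigma)^C$. Let $L$ consist of all these encodings and the empty word.

  We claim that $L$ is regular and closed under prefixes. Take a tuple $(y(c))_{c \in C}$ of words from $C \Sigma^*$ of equal length and extend it to $T^1$ by $y(s) = s \ast y(1)$. Then, $y(st) = s \ast y(t)$ holds automatically for $s, t \in S$. By induction on the length of $s$ in a fixed finite generating set of $S$, we have $y \in E$ if and only if
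  \[
    y(gc) = g \ast y(c) \qquad \text{for all generators } g \text{ of } S \text{ and all } c \in C .
  \]
  These are finitely many conditions. Each of them compares, letter by letter, two words obtained from the tracks by fixed finite-state functions. This proves the claim.

  Track $c$ of the encoding of $t \star y$ is the track $y(ct)$ if $ct \in C$, and it is $(ct) \ast y(1)$ if $ct \in S$. An automaton can compute these tracks in parallel while checking that the input read so far lies in $L$. Hence, every $t \in T$ acts as a finite-state partial function which has the domain $L$ and maps $L$ into itself. This represents $T$ faithfully by partial functions.

  Since $T$ is finitely generated, the sections of its generators form a finite set which is closed under sections. They generate a partial automaton semigroup $P$ containing $T$, and $P^0$ is the required complete automaton semigroup.
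\end{proof}

\begin{thebibliography}{99}

\bibitem{bc1}
Tara Brough and Alan~J. Cain.
\newblock Automaton semigroup constructions.
\newblock \emph{Semigroup Forum}, 90(3):763--774, 2015.

\bibitem{bc2}
Tara Brough and Alan~J. Cain.
\newblock Automaton semigroups: new constructions results and examples of non-automaton semigroups.
\newblock \emph{Theoretical Computer Science}, 674:1--15, 2017.

\bibitem{cain}
Alan~J. Cain.
\newblock Automaton semigroups.
\newblock \emph{Theoretical Computer Science}, 410(47):5022--5038, 2009.

\bibitem{cainMaltcev}
Alan~J. Cain and Victor Maltcev.
\newblock For a few elements more: A survey of finite Rees index.
\newblock arXiv:1307.8259.

\bibitem{drw}
Daniele D'Angeli, Emanuele Rodaro, and Jan~Philipp Wächter.
\newblock On the structure theory of partial automaton semigroups.
\newblock arXiv:1811.09420.

\bibitem{dss}
Alex~C. Dantas, Tulio M.~G. Santos, and Said~N. Sidki.
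\newblock Intransitive self-similar groups.
\newblock arXiv:2004.08941.

\bibitem{gillibertFiniteness}
Pierre Gillibert.
\newblock The finiteness problem for automaton semigroups is undecidable.
\newblock \emph{International Journal of Algebra and Computation}, 24(1):1--9, 2014.

\bibitem{gillibertOrder}
Pierre Gillibert.
\newblock An automaton group with undecidable order and Engel problems.
\newblock \emph{Journal of Algebra}, 497:363--392, 2018.

\bibitem{nekrashevych}
Volodymyr Nekrashevych.
\newblock \emph{Self-Similar Groups}, volume 117 of Mathematical Surveys and Monographs.
\newblock American Mathematical Society, 2005.

\bibitem{ruskucThomas}
Nik Ruškuc and Richard~M. Thomas.
\newblock Syntactic and Rees indices of subsemigroups.
\newblock \emph{Journal of Algebra}, 205(2):435--450, 1998.

\end{thebibliography}

\end{document}
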